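\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Free actions on toric hypersurfaces]{Classification of groups acting freely on Calabi-Yau hypersurfaces in toric fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all finite groups of automorphisms of Gorenstein toric Fano fourfolds that act freely on an anticanonical hypersurface. This covers the whole Kreuzer-Skarke list of 473,800,776 reflexive polytopes. Up to isomorphism there are exactly 24 nontrivial groups, and the largest has order 25. The fundamental groups of the resulting smooth Calabi-Yau quotients are exactly these groups, with the dihedral group of order 8 removed. The proof does not use the list of polytopes.
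\end{abstract}

\maketitle

\section{Introduction}
This paper is motivated by the question of which finite groups are fundamental groups of Calabi-Yau threefolds. Beauville \cite{Be} realized the quaternion group $H_8$ by a free action on an intersection of four quadrics in $\PP^7$. Hua \cite{Hua} classified the free projective actions on such intersections, and V.~Braun \cite{Br1} treated the 7890 families of complete intersections in products of projective spaces. Both classifications were done by computer.

The largest known class of Calabi-Yau threefolds consists of Batyrev's hypersurfaces in toric fourfolds \cite{Ba}. They come from the 473,800,776 reflexive polytopes of Kreuzer and Skarke \cite{KS}. For this class only partial answers were available. Batyrev and Kreuzer \cite{BK} found the 16 cases in which a subgroup of the torus acts freely. V.~Braun \cite{Br2} found three groups of order 24 attached to the 24-cell. Products of del Pezzo surfaces were studied in \cite{BF,BFNP}. A.~Braun, Lukas and Sun \cite{BLS} classified the linearly realized free actions on the roughly 350 threefolds with $h^{1,1}\le 3$, and described the full problem as out of computational reach.

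We determine the groups for all polytopes at once (Theorems \ref{main} and \ref{pi1}). We allow every automorphism of the ambient fourfold and every anticanonical hypersurface, general or not. The groups that act freely are exactly the subgroups of
\begin{gather*}
(\ZZ/5)^2,\quad \ZZ/10,\quad (\ZZ/3)^2,\quad \ZZ/3\rtimes\ZZ/4,\quad (\ZZ/2)^3,\quad D_8,\\
\SL(2,3),\quad \ZZ/3\rtimes\ZZ/8,\quad \ZZ/3\times H_8,
\end{gather*}
and of the five groups of order 16 that have exactly three involutions. All of them except the dihedral group $D_8$ are fundamental groups of smooth projective quotients, and no other fundamental group arises in this way. In particular the fundamental groups of order 64 in \cite{GP,BH,Hua} cannot be obtained by this construction.

The result does not answer the question for arbitrary Calabi-Yau threefolds. It also says nothing about automorphisms of a hypersurface that do not extend to the ambient fourfold.

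As in \cite{Hua}, the starting point is the holomorphic Lefschetz formula. We convert it into a condition on the slice of the polytope fixed by a group element. Such slices are the basic objects of Stapledon's equivariant Ehrhart theory \cite{St}. The condition is very rigid: for example, a two dimensional slice must be one of three polygons. The classification follows by comparing the slices of different elements.

Section \ref{tetra} draws the first consequences of the Lefschetz formula and illustrates them on $(\PP^1)^4$. Section \ref{prelim} describes the fixed slices. Section \ref{two} treats 2-groups and Section \ref{odd} treats the remaining groups. The main theorems are in Section \ref{results}. The last section exhibits a smooth threefold for each group.

\section{The tetraquadric example}\label{tetra}
Throughout, $P$ is a Gorenstein toric Fano fourfold over $\CC$ and $L=\omega_P^{-1}$, with its natural action of $\Aut(P)$. We use the following case of the holomorphic Lefschetz formula.

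\begin{theorem}\label{lef}
Let a finite group act freely on a projective scheme $X$, and let $H$ be a linearized line bundle. Then $\sum_i(-1)^i\operatorname{Tr}(g;H^i(X,H))=0$ for every $g\ne1$.
\end{theorem}

We borrow a word from \cite{Hua}, but impose no condition on singularities.

\begin{definition}
A finite subgroup $G\subset\Aut(P)$ is \emph{allowable} if it preserves some divisor $X\in|L|$ and acts freely on it.
\end{definition}

\begin{lemma}\label{basic}
Let $G$ be allowable, acting freely on $X\in|L|$.
\begin{enumerate}
\item[(a)] Each $g\ne1$ has finitely many fixed points on $P$, and acts trivially on the fibre of $L$ at each of them.
\item[(b)] Let $H$ be an ample line bundle on $P$ whose class is $G$-invariant. Any lift of $g\neq1$ has trace zero on
$$H^0(X,H)=H^0(P,H)/H^0(P,H\otimes L^{-1}).$$
Hence the order of each element divides $h^0(X,H)$, and $|G|$ divides $h^0(P,L)-1$.
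\end{enumerate}
\end{lemma}
\begin{proof}
The fixed locus misses the ample divisor $X$, so it is finite. Consider the sequence $0\to\omega_P\to\cO_P\to\cO_X\to0$ given by the equation $f$ of $X$. The group acts trivially on $H^4(P,\omega_P)$. So Theorem \ref{lef} for $\cO_X$ shows that $f$ is invariant. Since $f$ does not vanish at the fixed points, (a) follows. Part (b) follows from Theorem \ref{lef} and the vanishing of the higher cohomology of $H$ and $H\otimes\omega_P$.
\end{proof}

The next statement is known for smooth $X$, see \cite{BFNP}.

\begin{prop}\label{p14}
An allowable group on $(\PP^1)^4$ has order dividing $80$ and has at most three involutions.
\end{prop}
\begin{proof}
We have $h^0(L)=81$. An involution that exchanges two factors fixes a curve. So all involutions lie in the subgroup $G_0$ preserving each factor. Fixed loci are finite, so $G_0$ acts faithfully on each factor. For $1\neq g\in G_0$, the product of the four multipliers is $1$ at each of the 16 fixed points. This forces all multipliers to be $-1$. Thus $G_0$ is a subgroup of $\PGL(2,\CC)$ of exponent at most 2, and $|G_0|\le4$.
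\end{proof}

The groups of order 16 with exactly three involutions are
$$(\ZZ/4)^2,\quad \ZZ/4\rtimes\ZZ/4,\quad \ZZ/8\times\ZZ/2,\quad H_8\times\ZZ/2$$
and $M_{16}=\langle g,h\mid g^8=h^2=1,\ hgh=g^5\rangle$. The first four act freely on smooth tetraquadrics \cite{Br1,BFNP}. The fifth is not among the groups found in \cite{BFNP}, so we check it directly.

\begin{prop}\label{m16}
The group $M_{16}$ acts freely on a smooth tetraquadric.
\end{prop}
\begin{proof}
Put
$$g(x)=(x_2,x_3,x_4,-x_1),\qquad h(x)=(1/x_1,-1/x_2,1/x_3,-1/x_4).$$
Regard $c_i=x_i+1/x_i$ and $s_i=x_i-1/x_i$ as anticanonical sections on the $i$-th factor. They have simple zeros and no common zero. Call a product of four of them, one for each $i$, a \emph{word} if it has an even number of factors $s_i$. Every word is $h$-invariant, and $g$ acts on words as minus the cyclic shift. So the four sums over cyclic orbits of words span a linear system of invariant divisors.

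The section $C=c_1c_2c_3c_4$ does not vanish at the fixed points of $g^4$. The section $c_1s_2c_3s_4+s_1c_2s_3c_4$ does not vanish at those of $h$ and $g^4h$. Hence the action on a general member is free.

Put $S=s_1s_2s_3s_4$. At a base point some $c_i$ and some $s_j$ vanish, and the base locus contains no component of the surface $c_i=s_j=0$. So it has dimension at most one. Where exactly one $c_i$ and one $s_j$ vanish, $dC$ and $dS$ are independent. At any other base point, three of the $c_i$ and one $s_j$ vanish, or the reverse. These points are finite in number, and $dS$ or $dC$ is nonzero there. A general member is therefore smooth, by Bertini's theorem and a dimension count.
\end{proof}

\section{Preliminaries of toric automorphisms}\label{prelim}
Let $T\subset P$ be the torus, $M\cong\ZZ^4$ its character lattice and $N$ the dual lattice. Let $\Delta\subset M_\RR$ be the reflexive polytope of $L$. It is defined by inequalities $n\ge-1$, where the \emph{facet normals} $n\in N$ are the vertices of the dual polytope $\Delta^*$. An \emph{edge vector} of a polytope is a primitive lattice vector parallel to an edge. Lengths of edges are lattice lengths.

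We need the following standard facts.

\begin{theorem}\label{aut}
\begin{enumerate}
\item[(a)] \cite{Cox} The group $\Aut(P)$ is linear algebraic. It has $T$ as a maximal torus, with normalizer $T\rtimes\Aut(\Delta)$. The roots of a Levi subgroup of $\Aut(P)^0$ are primitive vectors of $M$, and its simple factors are of type $A$.
\item[(b)] \cite{Mo} Every finite subgroup normalizes some Levi subgroup of $\Aut(P)^0$.
\item[(c)] \cite[II.5.16]{SS} A finite supersolvable group of automorphisms of a connected complex linear algebraic group preserves a maximal torus.
\end{enumerate}
\end{theorem}

We call $G$ \emph{monomial} if it lies in $T\rtimes\Aut(\Delta)$. By (c), a supersolvable group is conjugate to a monomial one. For monomial $G$ we put $K=G\cap T$ and let $\bar G=G/K\subset\GL(M)$ be the group of linear parts.

An element $g$ sends the character $x^m$ to a multiple of $x^{gm}$. Let $M^g$ be the sublattice fixed by $g$. We call its rank the \emph{rank of $g$}. For $m\in M^g$ write $g\cdot x^m=\chi_g(m)x^m$. Then $\chi_g$ is a character of $M^g$, and
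$$\chi_{gh}=\chi_g\chi_h\ \text{ on } M^g\cap M^h,\qquad \chi_{hgh^{-1}}(hm)=\chi_g(m).$$
If $g^k\in T$, then
\begin{equation}\label{norm}
\chi_{g^k}(m)=\chi_g(m+gm+\dots+g^{k-1}m)\quad\text{for all } m\in M.
\end{equation}
In particular $\chi_g(m+gm)=1$ when $g$ is an involution.

The element $g$ has a fixed point on $T$ if and only if $\chi_g=1$. In that case the dimension of its fixed locus on $T$ is its rank. The same criterion holds on any other torus.

Put $\Delta^g=\Delta\cap M^g_\RR$. It is also the image of $\Delta$ under averaging over $\langle g\rangle$. Its faces are the sets $F^g=F\cap M^g_\RR$, where $F$ runs over the $g$-invariant faces of $\Delta$. A $g$-invariant linear function has the same range on $\Delta$ and on $\Delta^g$.

\begin{prop}\label{key}
Let $g\ne1$ belong to a monomial allowable group. Then $\Delta^g$ is a reflexive polytope in $M^g$, and
$$\chi_g(w)=\det g\ \text{ for each vertex } w,\qquad \chi_g(u)\ne1\ \text{ for each edge vector } u.$$
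Here $\det g$ is the determinant of the linear part.
\end{prop}
\begin{proof}
Let $F$ be an invariant face and $O_F\subset P$ its torus orbit. Suppose $F^g$ is an edge with edge vector $u$. If $\chi_g(u)=1$, then $g$ fixes a curve in $O_F$, against Lemma \ref{basic}(a).

Suppose $F^g=\{w\}$, and let $k>0$ be minimal with $kw\in M$. The complement of the zero section in $L^{-1}|_{O_F}$ is a torus. Its lattice of $g$-invariant exponents is generated by $(kw,k)$. The corresponding function is $x^{kw}$ times the $k$-th power of a $T$-invariant 4-vector field. So $g$ multiplies it by $\gamma=(\det g)^k\chi_g(kw)$.

Thus there are $k$ distinct scalars $\lambda$, the $k$-th roots of $\gamma^{\pm1}$, for which $g$ followed by scaling by $\lambda$ has a fixed point on this torus. By Lemma \ref{basic}(a), each of them equals $1$. Hence $k=1$ and $\gamma=1$. Finally, a lattice polytope defined by integral inequalities $n\geq-1$ is reflexive.
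\end{proof}

Consider the three polygons
\begin{gather*}
\square=[-1,1]^2,\qquad \Theta_2=\conv\{(0,1),(2,-1),(-2,-1)\},\\
\Theta_3=\conv\{(2,-1),(-1,2),(-1,-1)\}.
\end{gather*}

\begin{corollary}\label{small}
Let $g$ be as in Proposition \ref{key}.
\begin{enumerate}
\item[(a)] The length of an edge of $\Delta^g$ is divisible by the order of $\chi_g(u)$, where $u$ is its edge vector. If $g$ has prime order $p$, all vertices of $\Delta^g$ are congruent modulo $pM^g$.
\item[(b)] If $g$ fixes a point of $T$, it has rank $0$.
\item[(c)] If $M^g=\ZZ v$, then $\Delta^g=[-v,v]$ and $\chi_g(v)=-1$.
\item[(d)] If $g$ has rank $2$, then $\Delta^g$ is $\square$, $\Theta_2$ or $\Theta_3$. In the first two cases $\chi_g$ is the unique character equal to $-1$ on all edge vectors. In the last case $\chi_g$ has order $3$ and is inverted by the reflections of $\Theta_3$.
\end{enumerate}
\end{corollary}
\begin{proof}
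Parts (a), (b) and (c) are immediate. Of the 16 reflexive polygons, only these three have no edge of length one. The values of $\chi_g$ then follow from (a) and the linear relations among the edge vectors.
\end{proof}

\begin{remark}\label{mirror}
Suppose $\Delta^g$ is $\square$ or $\Theta_2$. Take a reflection of this polygon, fixing a primitive vector $v$ and negating a primitive vector $w$. The mirror always meets the polygon in $[-v,v]$. There are two cases.
\begin{itemize}
\item \emph{Split.} The vectors $v,w$ form a basis and $w$ is an edge vector, so $\chi_g(w)=-1$. The value $\chi_g(v)$ is $-1$ for $\square$ and $1$ for $\Theta_2$.
\item \emph{Diagonal.} The polygon is the square with vertices $\pm v,\pm w$ and edge vectors $(v\pm w)/2$. Here $\chi_g(v)=\chi_g(w)=1$.
\end{itemize}
\end{remark}

\begin{lemma}\label{cube}
Let $S$ be a centrally symmetric reflexive polytope of dimension $r$. Suppose a character $\chi$ of its lattice is constant on the vertices and nontrivial on each edge vector. Then $S=[-1,1]^r$ in some basis $e_1,\dots,e_r$, and $\chi(e_i)=-1$.
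\end{lemma}
\begin{proof}
Facet normals take values in $[-1,1]$ on $S$, so edges have length at most 2. Hence every edge has length 2, and $\chi=-1$ on edge vectors. The vertices are congruent modulo 2, so every facet normal is $\pm1$ at every vertex.

Fix a vertex $w$ and a facet through it. Suppose two edges at $w$, with edge vectors $u$ and $u'$, leave the facet and span a 2-face. The other vertices of this 2-face lie on the opposite facet, so it is a triangle. Its third edge vector is $u-u'$, and $\chi(u-u')=1$, a contradiction.

In any polytope the vertices outside a facet span a connected graph. Applying this to the vertex figure at $w$, we see that exactly one edge leaves each facet through $w$. So the vertex figure is a simplex, and the edge vectors at $w$ form a basis dual to the facet normals at $w$. Every facet or its opposite contains $w$, so $S$ is a cube.
\end{proof}

\begin{lemma}\label{cyc}
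Let $h,j\in\GL(4,\QQ)$ have finite order, with $jhj^{-1}=h^{-1}$. If $h$ has irreducible characteristic polynomial, then $j$ is an involution different from $-1$.
\end{lemma}
\begin{proof}
Identify $\QQ^4$ with the cyclotomic field $\QQ(h)$. Then $j(x)=a\bar x$ for some $a$, and $j^2=a\bar a$ is a positive root of unity.
\end{proof}

We now treat subgroups of the torus. The orders found here agree with the computer search in \cite{BK}.

\begin{prop}\label{trans}
A nontrivial allowable subgroup $K\subset T$ has order $2$, $3$ or $5$. If one of order $p\in\{3,5\}$ exists, then every allowable subgroup of $\Aut(P)$ embeds in $(\ZZ/p)^2$.
\end{prop}
\begin{proof}
For each edge vector $u$ of $\Delta$, the homomorphism $t\mapsto\chi_t(u)$ is injective on $K$. So $K$ is cyclic, of order $k$ say, and $\Delta$ is a translate of $kQ$ for a lattice polytope $Q$. Thus $L=H^k$. The class of $H$ is invariant under $\Aut(P)$, because $\operatorname{Pic}P$ is torsion free. By Serre duality, $(1-s)^5\sum_j h^0(P,H^j)s^j$ is a palindromic polynomial of degree $5-k$. In particular $k\le5$.

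If $k=5$, then $Q$ is a unimodular simplex and $P=\PP^4$. For allowable $G$, the character of $\operatorname{End}H^0(X,H)$ is $25$ at the identity and zero elsewhere. So $|G|$ divides 25. Orders of elements divide 5 by Lemma \ref{basic}(b).

If $k=4$, then $h^0(X,H)=6$ is not divisible by 4, a contradiction.

Let $k=3$ and $e=c_1(H)^4$. The polynomial above is $1+(e-2)s+s^2$, so
$$h^0(X,H)=e+3,\qquad h^0(X,H^2)=5e+6,\qquad h^0(X,L)=15e+9.$$
By Lemma \ref{basic}(b), $3$ divides $e$, and the orders of the elements of an allowable $G$ divide $5(e+3)-(5e+6)=9$. Two general members of $|H|$ meet in a del Pezzo surface of degree $e$ with canonical singularities. So $e\le9$.

Suppose $e=3$. The six lattice points of $Q$ split into three pairs according to the value of $\chi_t$, where $t$ generates $K$. They satisfy a unique affine relation. Some pair contains neither its whole positive support nor its whole negative support. Then there is an affine function that vanishes on this pair and is positive on the other four points. So the pair spans an edge on whose edge vector $\chi_t=1$, which is impossible.

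Hence $e$ is 6 or 9. The 3-group $G$ has order dividing 99 or 144, so $|G|\le9$.

It remains to exclude an element $g$ of order 9, which we may take monomial. In this case $e=6$, so $Q$ has 9 lattice points. The linear part of $g$ has order 3, and $t=g^3\in T$. By \eqref{norm}, $g$ has nonzero rank. So $\Delta^g=\Theta_3$ and $\chi_t=1$ on $M^g$.

If $F^g$ is a vertex of $\Theta_3$, then $g$, and hence $t$, fixes a point of $O_F$. So $F$ is a vertex of $\Delta$. If $F^g$ is an edge, it is not an edge of $\Delta$, since $\chi_t=1$ on $M^g$. So $F$ has three vertices permuted by $g$. The three faces of the second kind meet only in fixed vertices. Thus $\Delta$, and so $Q$, has at least 12 vertices, a contradiction.
\end{proof}

\section{Classification of 2-groups}\label{two}
This section proves the following statement.

\begin{prop}\label{twogroups}
An allowable $2$-group has order at most $8$, or has order $16$ and exactly three involutions. If $D_8$ is allowable, then the lattice points of $\Delta^*$ do not generate $N$.
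\end{prop}

We may assume that $G$ is monomial. Either $K=1$, or $K=\langle t\rangle$ has order 2. In the second case $\chi_t=1$ on the vertices of $\Delta$, and $\chi_t=-1$ on its edge vectors. Applying Corollary \ref{small} to both $g$ and $gt$ gives
\begin{equation}\label{triv}
\chi_t=1\ \text{ on } M^g\quad\text{whenever $g$ has rank at most } 2.
\end{equation}
A \emph{reflection} of $M$ is a linear involution of rank 3.

\subsection{The case $-1\in\bar G$, $K\ne1$}
By Lemma \ref{cube}, $P=(\PP^1)^4$. The element $t$ and the two lifts of $-1$ are involutions. By Proposition \ref{p14} there are no others, and $|G|\le16$. In particular $G\not\cong D_8$.

\subsection{The case $-1\in\bar G$, $K=1$}
Identify $G$ with $\bar G$. By Lemma \ref{cube}, every $\Delta^g$ with $g\ne1$ is a cube of dimension at most 3.

Let $s\ne-1$ be an involution and put $V=\{\pm1,\pm s\}$. The bases of the cubes $\Delta^s$ and $\Delta^{-s}$ together form a basis $e_1,\dots,e_4$ of $M_\RR$. In these coordinates $\Delta\subset[-1,1]^4$.

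For $m\in M$, both vectors $m\pm sm$ have integer coordinates with even sum, by \eqref{norm}. If one of them lies in $2\ZZ^4$, so does the other. Therefore either $M=\ZZ^4$, or $s$ has rank 2 and
$$M=M_+:=\ZZ^4\cup(\ZZ+\tfrac12)^4 .$$
In particular, every reflection $r\in G$ satisfies $m+rm\in2M$ for all $m\in M$.

The normalizer $G_V$ of $V$ in $G$ acts by signed permutations of the $e_i$.

\begin{lemma}\label{axes}
The group $G_V/V$ permutes the four coordinate axes freely.
\end{lemma}
\begin{proof}
Suppose $g\in G_V\setminus V$ preserves $\RR e_1$. One of $\pm s$ fixes $e_1$, and its character is $-1$ there. So after multiplying $g$ by an element of $V$, we have $ge_1=e_1$ and $\chi_g(e_1)=1$.

Now $e_1$ is a lattice point of the cube $\Delta^g$, which has dimension at most 3. So $e_1=f_1+f_2$, where $f_1,f_2$ are two of its basis vectors, up to sign. The point $f_1-f_2=e_1-2f_2$ lies in $[-1,1]^4$, and $f_2$ is not parallel to $e_1$. This forces $M=M_+$ and $f_2\in(\ZZ+\frac12)^4$.

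Thus $g$ is a nontrivial signed permutation of 2-power order. It fixes $e_1$ and a vector with no zero coordinate. So it is a reflection exchanging some $e_i$ with $\pm e_j$. But $e_i\pm e_j\notin2M$, a contradiction.
\end{proof}

Suppose $g\in G_V\setminus V$ is an involution. After changing signs of the $e_i$, it is a permutation $(ij)(kl)$. If $M=\ZZ^4$, then $\chi_g=1$ by \eqref{norm}, which is impossible. So $M=M_+$, and $M^g$ has the basis
$$f_\pm=\tfrac12(e_i+e_j)\pm\tfrac12(e_k+e_l).$$
By \eqref{norm}, $\chi_g(f_+\pm f_-)=1$. Hence
\begin{equation}\label{fpm}
\chi_g(f_\pm)=-1,\qquad \Delta^g=\conv\{\pm(e_i+e_j),\pm(e_k+e_l)\}.
\end{equation}
The second equality holds because $\pm f_\pm$ are the only points of $M^g\cap[-1,1]^4$ where $\chi_g=-1$.

\begin{lemma}\label{d8}
If $G$ contains a copy of $D_8$ with centre $\{\pm1\}$, then $|G|=8$, and the lattice points of $\Delta^*$ do not generate $N$.
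\end{lemma}
\begin{proof}
Let $s,g$ be involutions generating this copy. Then $g$ exchanges the two eigenspaces of $s$. We may assume that $s$ fixes $e_1,e_2$ and that $g=(13)(24)$. By \eqref{fpm} applied to $\pm g$, the polytope $\Delta$ contains
$$\pm e_1\pm e_2,\quad\pm e_3\pm e_4,\quad\pm e_1\pm e_3,\quad\pm e_2\pm e_4.$$
The lattice $N$ consists of the integer vectors with even sum. So a nonzero lattice point of $\Delta^*$ is one of $\pm e_1^*\pm e_4^*$ or $\pm e_2^*\pm e_3^*$. These generate a sublattice of index 2.

All eight occur, since $\Delta$ is bounded and centrally symmetric. So $\Delta$ is given by $|m_1|+|m_4|\le1$ and $|m_2|+|m_3|\le1$. It has $25+16=41$ lattice points, and $|G|$ divides 40.
\end{proof}

This settles $G\cong D_8$. Now let $|G|\ge16$. The group $G$ is not cyclic, since $\GL(4,\QQ)$ has no element of order 16. It is not generalized quaternion by Lemma \ref{cyc}, and not dihedral or semidihedral by Lemma \ref{d8}. Every other 2-group has a normal subgroup $(\ZZ/2)^2$, see \cite[Theorem 5.4.10]{Go}. If this subgroup does not contain $-1$, replace it by the group generated by $-1$ and one of its involutions that is central in $G$.

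So we may assume $G=G_V$. By Lemma \ref{axes}, $|G|=16$ and $G/V$ is simply transitive on the axes. Choose $h$ exchanging the eigenspaces of $s$, so that $(hs)^2=-h^2$.

If $h^2\in V$, then $h^2=\pm1$, since it commutes with $h$. Then $h$ or $hs$ is an involution, against Lemma \ref{d8}. So $h$ generates $G/V\cong\ZZ/4$.

If there were an involution outside $V$, it would lie in $h^2V$, and then $h^4=1$. After changing signs, $h$ would be a 4-cycle. It would fix the vector $f_+$ attached to the involution $h^2$. Corollary \ref{small}(c) would give $\chi_{h^2}(f_+)=\chi_h(f_+)^2=1$, against \eqref{fpm}. So $G$ has exactly three involutions.

\subsection{The case $-1\notin\bar G$}
There is no element of order 8 in $\bar G$, since its fourth power would be $-1$. An element of order 4 has eigenvalues $(i,-i,1,-1)$. Indeed, $(i,-i,i,-i)$ has square $-1$, while $(i,-i,-1,-1)$ and $(i,-i,1,1)$ violate parts (b) and (d) of Corollary \ref{small} for the square of a lift.

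\begin{lemma}\label{linear}
The group $\bar G$ has order at most $8$. If it has order $8$, it contains two distinct commuting reflections, or two distinct commuting involutions of rank $1$.
\end{lemma}
\begin{proof}
If $\bar G$ has exponent at most 2, diagonalize it. It is a proper subgroup of $\{\pm1\}^4$. If it has order 8, it is the kernel of one coordinate or of a product of three coordinates. The claim is clear in both cases.

Otherwise let $q\in\bar G$ have order 4. There is a central involution different from $-1$, so $M_\QQ$ is reducible. Thus $M_\QQ=W\oplus W'$ for two invariant planes, where $q$ is a quarter turn on $W$ and a reflection on $W'$.

Suppose an involution $g$ acts trivially on $W$. If $g=-1$ on $W'$, then $gq^2=-1$. Otherwise $gq$ has order at least 4 and determinant 1. Both are impossible. So $\bar G$ embeds in $\GL(W)$, and hence in $D_8$. If $\bar G=D_8$, some noncentral involution $a$ acts on $W'$ as $\pm1$. The pair $a,aq^2$ is as required.
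\end{proof}

\begin{lemma}\label{rankone}
Let $c\in G$ have as linear part an involution with $M^c=\ZZ v$. Then $M=\ZZ v\oplus M_0$, where $M_0$ is the sublattice negated by $c$.
\end{lemma}
\begin{proof}
Write $m+cm=\mu(m)v$ with $\mu\in N$. We must show that $\mu$ is even. By \eqref{norm}, $\chi_{c^2}=(-1)^\mu$. If $\mu$ is not even, then $c^2=t$. So $\mu$ is nonzero on each edge vector of $\Delta$, and takes only the values $0,\pm2$ on the vertices. There is then just one vertex at each of the levels $\pm2$. Any other vertex can be joined only to these two, which is absurd in dimension four.
\end{proof}

\begin{lemma}\label{pairs}
If $K\ne1$, then $\bar G$ contains neither kind of pair in Lemma \ref{linear}.
\end{lemma}
\begin{proof}
For a pair $c,c'$ of rank 1, Lemma \ref{rankone} gives $M=M^c\oplus M^{c'}\oplus M^{cc'}$. Then $\chi_t=1$ by \eqref{triv}, a contradiction.

Let $r,r'\in G$ lift two commuting reflections. Put $\pi=rr'$ and $\Pi=\Delta^\pi$, which is $\square$ or $\Theta_2$. On $M^\pi$ we have $\chi_t=1$, so $\chi_r$ and $\chi_{r'}$ take values $\pm1$ there.

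Let $E$ be an edge of $\Pi$ of length 2, with edge vector $e$. Let $F$ be the face of $\Delta$ with $F^\pi=E$. We claim that $F$ is a facet. Since $\chi_\pi(e)=-1$, we may assume $\chi_r(e)=1$. Then $E$ is not an edge of $\Delta^r$, so $F^r$ is a polygon.

Suppose $F$ is not a facet. Then $F=F^r$. On its edge vectors $\chi_r\ne1$, $\chi_{rt}\neq1$ and $\chi_t=-1$. So $\chi_r=\pm i$ there, and all edges of $F$ have length divisible by 4.

The map $(1+\pi)/2$ sends $F$ onto $E$, and sends its edge vectors into $\frac12\ZZ e$. So every edge that is not collapsed maps onto $E$, and has an edge vector $u$ with $u+\pi u=e$. There are thus exactly two such edges, and $F$ also has a collapsed edge. Let $w$ be its edge vector. Then $2u=e+kw$ for an integer $k$, which is odd because $e$ is primitive. Hence $\chi_t(w)=\chi_t(2u-e)=1$. This contradiction proves the claim.

Now let $E_0$ be any edge of $\square$, or the long edge of $\Theta_2$, and let $e_0$ be its edge vector. Take a facet normal $n$ of $\Delta$ with $n(e_0)\ne0$. Its restriction to $M^\pi$ is a lattice point of the polygon dual to $\Pi$. By inspection, it is the normal of an edge $E$ adjacent to $E_0$, and $E$ has length 2. Since $E$ meets the relative interior of the facet $F$ above, $n$ is the normal of $F$. So $n$ is $\pi$-invariant.

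Thus every facet normal is either $\pi$-invariant or zero on $e_0$. It follows that the face $F_0$ with $F_0^\pi=E_0$ is the product of $E_0$ and another polytope. So $e_0$ is an edge vector of $\Delta$. This contradicts $\chi_t(e_0)=1$.
\end{proof}

Lemmas \ref{linear} and \ref{pairs} give $|G|\le8$. The next lemma completes the proof of Proposition \ref{twogroups}.

\begin{lemma}
If $-1\notin\bar G$, then $G\not\cong D_8$.
\end{lemma}
\begin{proof}
Suppose $G\cong D_8$, and assume first that $K=1$. Take $q,a,W,W'$ as in the proof of Lemma \ref{linear}. Put $\pi=q^2$ and $s=aq$.

The element $q$ acts on $\Delta^\pi$ as a reflection, fixing a primitive $v$ and negating a primitive $\ell$. We have $\chi_\pi(v)=\chi_q(v)^2=1$. If $a=-1$ on $W'$, then $\Delta^\pi$ is centrally symmetric. If $a=1$ on $W'$, then $\pi=a\cdot qaq^{-1}$ gives $\chi_\pi(\ell)=\chi_a(\ell)\chi_a(-\ell)=1$. Either way we are in the diagonal case of Remark \ref{mirror}. So $\Delta^\pi$ is a square with edge vectors $e,e'$ exchanged by $q$, and $v=e+e'$.

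\emph{Case 1: $K=1$ and $a$ has rank 1.} By Lemma \ref{rankone},
$$M=M^a\oplus M^{a\pi}\oplus\ZZ e\oplus\ZZ e'.$$
The involution $s$ exchanges these four summands in pairs. So $\chi_s=1$ by \eqref{norm}, a contradiction.

\emph{Case 2: $K=1$ and $a$ is a reflection.} Since $\chi_a(e)\chi_a(e')=\chi_\pi(e)=-1$, we may assume $\chi_a(e)=1$. Then the two edges of $\Delta^\pi$ parallel to $e$ pass through the interiors of two facets of $\Delta^a$. As in Lemma \ref{pairs}, all other facet normals of $\Delta^a$ vanish on $e'$. So $\Delta^a=[-e',e']\times\Pi'$. Here $\Pi'$ is a copy of $\square$ or $\Theta_2$, in the plane spanned by $e$ and a primitive $w\in W$.

Apply Remark \ref{mirror} to the reflection $\pi$ of $\Pi'$. In the diagonal case $e=m+\pi m$ for some $m\in M$, against $\chi_\pi(e)=-1$. So the reflection is split, $\chi_a(w)=-1$, and one of $\pm v$ is the midpoint of a segment in $\Delta$ parallel to $w$.

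Averaging over $\langle s\rangle$ shows that $\Delta^s$ has an edge parallel to $w+sw$. Since $\chi_s(w+sw)=1$, the vector $m=(w+sw)/2$ lies in $M$. But $m+am=w$, so $\chi_a(w)=1$, a contradiction.

Now assume $K\ne1$. Then $\bar G=(\ZZ/2)^2$, and lifts of its three involutions have squares $1,1,t$. By Lemma \ref{pairs} their ranks are $1,2,3$ or $2,2,2$. In both cases they have a common fixed primitive vector $v$.

\emph{Case 3: ranks $1,2,3$.} Let $c$ have rank 1 and $\pi$ have rank 2. Write $M=\ZZ v\oplus M_0$ as in Lemma \ref{rankone}. The vertices of $\Delta$ are congruent modulo 2, so their $v$-coordinates are all $\pm1$.

Consider the centrally symmetric slice $S=\Delta\cap(M_0)_\RR$. Its vertices are midpoints of edges of length 2, so they are lattice points where $\chi_t=-1$. Its edges are parallel to edges of $\Delta$. By Lemma \ref{cube}, $S$ is a cube with a basis $e_1,e_2,e_3$ on which $\chi_t=-1$.

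The element $\pi$ acts on $S$ as a half turn about a primitive vector $w$, and $\chi_t(w)=1$ by \eqref{triv}. So we may assume that $\pi$ exchanges $e_1,e_2$ and negates $e_3$, with $w=e_1+e_2$. Then $\chi_{\pi^2}(e_3)=1$, so $\pi^2=1$ and $\chi_\pi(w)=1$. But $c$ is a split reflection of $\Delta^\pi$ negating $w$, so $\chi_\pi(w)=-1$.

\emph{Case 4: ranks $2,2,2$.} Let the lifts be $\pi_1,\pi_2,\pi_3$. Let $w_i$ be a primitive vector fixed by $\pi_i$ and negated by the other two. For $m=bv+\sum b_iw_i\in M$ we have
$$\chi_{\pi_i^2}(m)=\chi_{\pi_i}(2bv+2b_iw_i).$$

Suppose a face of $\Delta$ on which $b$ is extremal has an edge vector $u=\sum b_iw_i$. All $b_i$ lie in $\frac12\ZZ$. They are not all integers, since $\chi_t(u)=-1$ and $\chi_t(w_i)=1$. So at least two are nonintegers, because the $w_i$ are primitive. For such $i$, the face projects to an edge of $\Delta^{\pi_i}$ parallel to $w_i$. Hence $\chi_{\pi_i^2}(u)=-1$, and two of the squares equal $t$.

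Otherwise both extremal faces are points. Then all three polygons $\Delta^{\pi_i}$ are in the diagonal case, and $\chi_{\pi_i^2}(m)=(-1)^{4b}$ for each $i$. So the three squares are equal. Neither outcome is $1,1,t$.
\end{proof}

\section{Classification of the remaining groups}\label{odd}
By Proposition \ref{trans}, we may assume in this section that $T$ has no allowable subgroup of order 3 or 5. In particular $P\ne\PP^4$, and $|K|\le2$ for monomial allowable groups. For odd $p$, an allowable $p$-group then embeds in $\GL(4,\ZZ)$. By Minkowski's bound, and because $\GL(4,\ZZ)$ has no element of order 9, it is trivial, $\ZZ/3$, $(\ZZ/3)^2$ or $\ZZ/5$.

\begin{lemma}\label{three}
Let $G=\langle g\rangle\rtimes S$ be monomial and allowable, where $g$ has order $3$ and $S\ne1$ is a $2$-group. Then $g$ has rank $0$, and $G$ is one of
$$\ZZ/6,\quad\ZZ/12,\quad\ZZ/3\rtimes\ZZ/4,\quad\ZZ/3\rtimes\ZZ/8,\quad\ZZ/3\times H_8.$$
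\end{lemma}
\begin{proof}
Suppose $g$ has rank 2, so that $\Delta^g=\Theta_3$. Let $s\in S$ be an involution.

If $s$ commutes with $g$, it preserves $\chi_g$, so it acts trivially on $\Theta_3$. Then $\Delta^{gs}=\Theta_3$ and $\chi_{gs}$ has order 3. Hence $\chi_s=1$ on $M^g$. On the complementary plane $s$ acts as $\pm1$. With the sign $-1$ we get $M^s=M^g$ and $\chi_s=1$. With the sign $+1$ we get $s\in T$ and $\chi_s(m)=\chi_s(m+gm+g^2m)=1$ for all $m$. Both are impossible.

If $s$ inverts $g$, it acts as a reflection on $\Theta_3$ and on the complementary plane. So $\Delta^s$ is a polygon. The part of $\Delta$ fixed by both $g$ and $s$ is $[-w/2,w]$, for a vertex $w$ of $\Theta_3$. A nonzero linear function invariant under $g$ and $s$ attains its extrema on $\Delta^s$ at $-w/2$ and $w$. The point $-w/2$ is not a lattice point, so it is interior to an edge of $\Delta^s$. The normal of this edge has range $[-1,2]$ on $\Delta^s$. But the vertices of $\Delta^s$ are congruent modulo 2, a contradiction.

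So $g$ has rank 0. It has 9 fixed points on $T$, and $S$ fixes one of them. By Corollary \ref{small}(b), $G$ embeds in $\GL(M)$ and no nontrivial element has eigenvalue 1. Thus $-1$ is the only involution, and $S$ is cyclic or generalized quaternion. There are no elements of order 16 or 24. Lemma \ref{cyc} excludes the dicyclic groups of orders 16 and 24. The listed groups remain.
\end{proof}

\begin{lemma}\label{a4}
The alternating group $A_4$ is not allowable.
\end{lemma}
\begin{proof}
Let $G\cong A_4$ be allowable and normalize the Levi subgroup $R\supset T$.

Suppose $G$ preserves a simple factor of $R$. It acts there by inner automorphisms, since it has no subgroup of index 2. Let $d>0$ be the maximum on $\Delta$ of a coroot $\alpha^\vee$ of this factor. All roots of the factor are conjugate under the Weyl group, so $d$ does not depend on $\alpha$.

Take $h\in G$ of order 2 or 3. After conjugation by $R$, it is monomial and fixes a root $\alpha$ of the factor. Then $\alpha^\vee$ attains the value $d$ at a vertex $w$ of $\Delta^h$. The Weyl reflection in $\alpha$ preserves $\Delta^h$, so $w-d\alpha$ is also a vertex. If $h$ has order 2, this shows that $d$ is even. If $h$ has order 3, then $\Delta^h=\Theta_3$ and $d=3$. This is a contradiction.

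So the stabilizer of each simple factor is a proper subgroup of $A_4$, and is abelian. Apply Theorem \ref{aut}(c) to one factor in each orbit. It follows that $G$ normalizes a maximal torus, and we may take $G$ monomial. Then $K=1$, and $M_\QQ$ is the sum of the three dimensional representation and a trivial one, spanned by a primitive vector $v$.

An involution $s$ has rank 2, and the other involutions act on $\Delta^s$ as a reflection fixing $v$. By Remark \ref{mirror}, a nonzero invariant linear function $\nu$ attains its extrema $\pm b$ on $\Delta$ at $\pm v$. For $g$ of order 3, the vertices of $\Delta^g=\Theta_3$ sum to zero. So $\nu$ takes the values $b,0,-b$ on them. Then $v$ and $-v$ are both vertices of $\Theta_3$, which is false.
\end{proof}

\begin{prop}\label{six}
An allowable group of order $2^a3^b$ with $a,b>0$ is $\SL(2,3)$ or one of the groups in Lemma \ref{three}.
\end{prop}
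\begin{proof}
By Burnside's theorem $G$ is solvable. Let $O_p$ be its largest normal $p$-subgroup. The Fitting subgroup $O_2\times O_3$ contains its own centralizer.

By Lemma \ref{three}, $G$ contains no symmetric group $S_3$. So every involution centralizes $O_3$, and therefore $O_2\ne1$.

Let $g$ have order 3. If $g$ centralizes $O_2$, then $O_2$ is cyclic or $H_8$ by Lemma \ref{three}. Otherwise $O_2$ has an automorphism of order 3. By Proposition \ref{twogroups} it is then one of
$$(\ZZ/2)^2,\quad(\ZZ/2)^3,\quad(\ZZ/4)^2,\quad H_8\times\ZZ/2,\quad H_8.$$
In the first three cases $G$ contains $A_4$. In the fourth it contains $\ZZ/3\times(\ZZ/2)^2$. Neither is allowable. So $O_2$ is always cyclic or $H_8$, and $G$ has a central involution.

This involution and a Sylow 3-subgroup generate an abelian group, which we may take monomial. By Lemma \ref{three}, all its elements of order 3 have rank 0. That is impossible for $(\ZZ/3)^2$, so $b=1$.

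If $O_3\ne1$, then $G$ is supersolvable and Lemma \ref{three} applies. If $O_3=1$, then $O_2=H_8$, and $G$ contains $\SL(2,3)$ with index at most 2. If the index is 2, a Sylow 2-subgroup induces an outer automorphism of $H_8$. Its commutator subgroup then has order at least 4. No group in Proposition \ref{twogroups} has this property.
\end{proof}

\begin{prop}\label{five}
An allowable group of order divisible by $5$ is $\ZZ/5$ or $\ZZ/10$.
\end{prop}
\begin{proof}
An element $g$ of order 5 is conjugate to a monomial one, which acts irreducibly on $M_\QQ$. It preserves the roots of the Levi subgroup. If there are any roots, they must form $A_4$. Then $\SL(5,\CC)$ acts nontrivially on the fourfold $P$, so $P=\PP^4$, which we have excluded.

Hence the Levi subgroup is a torus, and we may take $G$ monomial. A $g$-invariant character $M\to\{\pm1\}$ is trivial, so $K=1$.

The centralizer of $g$ consists of roots of unity in $\QQ(g)$, so it is $\ZZ/5$ or $\ZZ/10$. A Sylow 2-subgroup of the normalizer of $\langle g\rangle$ fixes one of the five fixed points of $g$ on $T$. So its only possible involution is $-1$. By Lemma \ref{cyc}, none of its elements inverts $g$. Thus the normalizer equals the centralizer.

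By Burnside's transfer theorem, $G$ has a normal 5-complement. So $g$ normalizes a Sylow 2-subgroup and a Sylow 3-subgroup. These are generated by at most three and at most two elements respectively, so they have no automorphism of order 5. Hence they centralize $g$, and $G$ is the centralizer.
\end{proof}

\section{Results}\label{results}
Let $\widehat P\to P$ be a maximal projective crepant toric partial resolution \cite{Ba}. It is given by a regular triangulation of the boundary of $\Delta^*$ that uses all lattice points.

\begin{definition}
A \emph{Kreuzer-Skarke threefold} is a smooth anticanonical hypersurface $\widehat X\subset\widehat P$. An \emph{ambient action} on $\widehat X$ is an action of a finite subgroup $G\subset\Aut(P)$ for which the map $\widehat X\to P$ is equivariant.
\end{definition}

Since $P$ is the anticanonical model of $\widehat P$, this includes every finite subgroup of $\Aut(\widehat P)$ preserving $\widehat X$.

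\begin{lemma}\label{descend}
A group with a free ambient action is allowable.
\end{lemma}
\begin{proof}
The image $X\in|L|$ of $\widehat X$ has canonical singularities, and $\widehat X\to X$ is a crepant resolution. Suppose $g$ has prime order and fixes $x\in X$. The quotient $X/\langle g\rangle$ is log terminal, with resolution $\widehat X/\langle g\rangle$. The connected fibre of $\widehat X$ over $x$ is a nontrivial \'etale cover of a fibre of this resolution. But fibres of resolutions of log terminal singularities are simply connected \cite{Ta}.
\end{proof}

\begin{theorem}\label{main}
For a nontrivial finite group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is isomorphic to an allowable group of automorphisms of some Gorenstein toric Fano fourfold.
\item $G$ has a free ambient action on some Kreuzer-Skarke threefold.
\item $G$ is one of the $24$ groups in Table \ref{tab}.
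\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{The nontrivial allowable groups}\label{tab}
\begin{tabular}{|c|l|}
\hline
Order & Groups\\ \hline
$2,3,5,6,10$ & the cyclic group\\
$4$ & $\ZZ/4$, \ $(\ZZ/2)^2$\\
$8$ & $\ZZ/8$, \ $\ZZ/4\times\ZZ/2$, \ $(\ZZ/2)^3$, \ $H_8$, \ $D_8$\\
$9$ & $(\ZZ/3)^2$\\
$12$ & $\ZZ/12$, \ $\ZZ/3\rtimes\ZZ/4$\\
$16$ & $(\ZZ/4)^2$, \ $\ZZ/4\rtimes\ZZ/4$, \ $\ZZ/8\times\ZZ/2$, \ $H_8\times\ZZ/2$, \ $M_{16}$\\
$24$ & $\SL(2,3)$, \ $\ZZ/3\rtimes\ZZ/8$, \ $\ZZ/3\times H_8$\\
$25$ & $(\ZZ/5)^2$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
Lemma \ref{descend} shows that (2) implies (1). Propositions \ref{trans}, \ref{twogroups}, \ref{six} and \ref{five}, with the first paragraph of Section \ref{odd}, show that (1) implies (3). Section \ref{examples} shows that (3) implies (2).
\end{proof}

\begin{theorem}\label{pi1}
The nontrivial fundamental groups of quotients of Kreuzer-Skarke threefolds by free ambient actions are exactly the $23$ groups in Table \ref{tab} other than $D_8$. In particular they are solvable and have order at most $25$.
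\end{theorem}
\begin{proof}
Let $N'\subset N$ be generated by the lattice points of $\Delta^*$. By \cite[\S1]{BK}, including the theorem of Haase and Nill quoted there, $\pi_1(\widehat X)=N/N'$. This is proved for general $\widehat X$, and it holds for every smooth $\widehat X$ by deformation. The universal cover is a Kreuzer-Skarke threefold $\widehat X'$ for the toric variety $P'$ with the same fan and the lattice $N'$.

The covering $P'\to P$ is \'etale over the smooth locus of $P$. Its isomorphism class is preserved by $\Aut(P)^0$ and by $\Aut(\Delta)$, which together generate $\Aut(P)$. So all automorphisms lift to $P'$. The lifts of the elements of $G$ form the group $\pi_1(\widehat X/G)$, which thus has a free ambient action on $\widehat X'$.

This group is trivial or in Table \ref{tab}. It is not $D_8$, by Proposition \ref{twogroups}. The converse is Proposition \ref{exist}.
\end{proof}

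\section{Hypersurfaces and their resolutions}\label{examples}

\begin{prop}\label{exist}
Every group in Table \ref{tab} other than $D_8$ has a free ambient action on a simply connected Kreuzer-Skarke threefold.
\end{prop}
\begin{proof}
The following free actions on smooth simply connected hypersurfaces are known.
\begin{itemize}
\item $(\ZZ/5)^2$ acts on a quintic, and $(\ZZ/3)^2$ on a bicubic in $\PP^2\times\PP^2$, see \cite{Br1}.
\item The five groups of order 16 act on tetraquadrics, see Section \ref{tetra}.
\item $\ZZ/3\rtimes\ZZ/4$ acts on a hypersurface in the product of two del Pezzo surfaces of degree 6, see \cite{BCD}.
\item The three groups of order 24 act on a hypersurface for the 24-cell, see \cite{Br2}.
\end{itemize}
Their subgroups account for everything except $\ZZ/10$ and $(\ZZ/2)^3$.

In the two remaining examples $X$ is transverse to all torus orbits. So $\widehat X$ is smooth \cite{Ba}. It depends only on the triangulation of the 2-faces of $\Delta^*$, because $X$ misses the torus fixed points. A monomial action therefore lifts to $\widehat X$ when this triangulation is invariant.

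\emph{The group $\ZZ/10$.} Let $\zeta$ be a primitive fifth root of unity. Put $M=\ZZ[\zeta]$ and $\Delta=\conv\{\pm\zeta^i\}$, and let the generator act by $-\zeta$. Define $X$ by
$$c+\sum_{i=0}^4\bigl(x^{\zeta^i}+x^{-\zeta^i}\bigr)=0$$
with $c$ general. The proper faces of $\Delta$ are simplices, so $X$ is transverse to all orbits. Every nontrivial element has rank 0. Its fixed points therefore form a finite subset of $T$, which $X$ misses.

We have $N=\{n\in\ZZ^5:\sum n_i=0\}$, and $\Delta^*$ is given by $|n_i|\le1$. Its 2-faces are unimodular triangles and hexagons. The centres of the hexagons are the roots of $A_4$, which generate $N$. A pulling triangulation that takes the centres first is regular. It subdivides each hexagon from its centre, so it is invariant on the 2-faces.

\emph{The group $(\ZZ/2)^3$.} Let $M\subset\ZZ^4$ consist of the vectors with even sum, and put $\Delta=\conv\{\pm2e_i\}$. Then $P$ is the intersection of three quadrics
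$$x_1y_1=x_2y_2=x_3y_3=x_4y_4$$
in $\PP^7$. Index the four pairs by $a\in\FF_4$, and write $x_a=u_a+iv_a$ and $y_a=u_a-iv_a$. Identify the character group of $G$ with $\FF_2\times\FF_4$, and fix $\omega\in\FF_4\setminus\FF_2$. Let $G$ act on $u_a$ by $(0,a)$ and on $v_a$ by $(1,\omega a)$. This is the regular representation, as in \cite{Be,Hua}.

An element exchanges $x_a$ and $y_a$ up to sign exactly when the character $(1,\omega^2a)$ is $-1$ on it. These four characters generate the character group and have sum zero. So each $g\ne1$ exchanges two or four pairs. Each eigenspace of $g$ then meets $P$ in 2 or 8 points respectively.

The quadrics that are diagonal in $u_a,v_a$ form a base point free system. A general one cuts out an invariant $X$ that misses the fixed points and is transverse to all orbits.

Here $\Delta^*=[-\frac12,\frac12]^4$. Its vertices generate $N$, and its 2-faces are unit squares. The group acts by even sign changes. A pulling triangulation that first takes the vertices with an even number of minus signs is regular, and it is invariant on the 2-faces.
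\end{proof}

\begin{prop}
The group $D_8$ has a free ambient action on a Kreuzer-Skarke threefold.
\end{prop}
\begin{proof}
Let $\ZZ/4\rtimes\ZZ/4=\langle a,b\mid a^4=b^4=1,\ bab^{-1}=a^{-1}\rangle$ act freely on a smooth tetraquadric $X$. By the proof of Proposition \ref{p14}, the central involution $b^2$ is $x_i\mapsto-x_i$ in suitable coordinates. So $(\PP^1)^4/\langle b^2\rangle$ is a Gorenstein toric Fano fourfold with terminal quotient singularities. It contains the smooth anticanonical hypersurface $X/\langle b^2\rangle$, on which the quotient group $D_8$ acts freely.
\end{proof}

\end{document}
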